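\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{f_{\max}}
\newcommand{\fb}{f_{\mathrm b}}
\newcommand{\fc}{f_{\mathrm c}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\title{The number of maximal sum-free subsets of integers of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu, Sharifzadeh and Treglown proved that $\{1,\dots,n\}$ has $(C_i+o(1))2^{n/4}$ maximal sum-free subsets when $n\equiv i \pmod 4$. We strengthen this theorem by counting the maximal sum-free subsets with exactly $m$ elements. We give an asymptotic formula for every $m\ge n/4-O(1)$. Between $n/4$ and $n/2$ the answer has order $2^{n/2-m}$, and away from $n/4$, $n/3$ and $n/2$ it is asymptotic to $(f(n)-2^{\lceil n/2\rceil})/2^m$, where $f(n)$ counts all sum-free subsets. For $C\sqrt n\le m\le n/4$ we find the order of the exponent. For $\sqrt n\ll m\ll n$ the count is $(n/m)^{(1+o(1))m}$, so maximality, which halves the exponent of $f(n)$, does not change the leading term of the exponent for sparse sets.
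\end{abstract}

\section{Introduction}

A set of integers is \emph{sum-free} if it contains no \emph{Schur triple}, that is, no solution of $x+y=z$, where $x=y$ is allowed. A sum-free subset of $[n]:=\{1,\dots,n\}$ is \emph{maximal} if no further element of $[n]$ can be added to it. Write $f(n)$ and $\fm(n)$ for the numbers of sum-free and of maximal sum-free subsets of $[n]$. Confirming a conjecture of Cameron and Erd\H{o}s~\cite{CE1}, Green~\cite{G-CE} and Sapozhenko~\cite{Sap} showed that $f(n)/2^{n/2}$ converges along the even integers and along the odd integers.

Cameron and Erd\H{o}s~\cite{CE2} also asked how much smaller $\fm(n)$ is, and showed that $\fm(n)\ge 2^{\lfloor n/4\rfloor}$. After upper bounds by \L uczak and Schoen~\cite{LS} and Wolfovitz~\cite{W}, Balogh, Liu, Sharifzadeh and Treglown proved first that $\fm(n)=2^{(1/4+o(1))n}$~\cite{BLST1}, and then~\cite{BLST2} that
\begin{equation}\label{blst}
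\fm(n)=(C_i+o(1))2^{n/4}\qquad\text{for } n\equiv i \pmod 4 .
\end{equation}
Much of the later work concerns abelian groups; see~\cite{BGLY,HaT,LiS}.

It is natural to ask how many of these sets there are of each size. For all sum-free sets this refinement is due to Alon, Balogh, Morris and Samotij~\cite{ABMS}, who showed that $[n]$ has $2^{O(n/m)}\binom{\lceil n/2\rceil}{m}$ sum-free subsets of size $m$. We know of no corresponding result for the number $\fm(n,m)$ of maximal sum-free subsets of $[n]$ of size $m$. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $c>0$ such that the following hold for large $n$.
\begin{itemize}
\item[(i)] If $n/4\le m\le\lceil n/2\rceil$, then $\fm(n,m)=\Theta(2^{n/2-m})$. If moreover the distance from $m$ to $\{n/4,n/3,n/2\}$ tends to infinity, then
\[
\fm(n,m)=(1+o(1))\,\frac{f(n)-2^{\lceil n/2\rceil}}{2^m}.
\]
\item[(ii)] There are constants $C_{i,k}>0$, for $1\le i\le4$ and $k\in\Z$, such that for $n\equiv i\pmod 4$ and uniformly in $k$,
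\[
\fm(n,\lfloor n/4\rfloor+k)=\big(C_{i,k}+O(2^{-cn})\big)2^{n/4}.
\]
\item[(iii)] If $m\le n/4$, then $\fm(n,m)=O(2^{n/4-c(n/4-m)})$.
\end{itemize}
\end{theorem}

Summing over $m$ gives~\eqref{blst} with $C_i=\sum_kC_{i,k}$. It also follows that if $M$ is a uniformly random maximal sum-free set, then $|M|-\lfloor n/4\rfloor$ has a limiting distribution on each residue class modulo $4$, with exponential tails and with support $\Z$.

The three exceptional points in (i) are needed. The next theorem covers the sizes near $n/3$ and $n/2$, and so completes the asymptotic count for $m\ge n/4-O(1)$. Let $g(n)$ be the number of sum-free sets of integers in $(n/3,n]$, and let $g(n,x)$ be the number of these that contain $x$.

\begin{theorem}\label{precise}
There is a constant $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $n$ is large, $n/4\le m\le n/2$ and $\Delta:=\min\{m-n/4,\,n/2-m\}$, then
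\[
\fm(n,m)=\big(1+O(2^{-c\Delta})\big)\,\frac{g(n)+2g(n,3m-3)-2g(n,3m)}{2^m}.
\]
\item[(ii)] If $k\ge0$ is fixed and $n$ is large, then $\fm(n,\lceil n/2\rceil-k)$ is positive and depends only on $k$ and the parity of $n$.
\end{itemize}
\end{theorem}

We turn to smaller sets. If $M$ is maximal, then each $x\in[n]\setminus M$ is a sum or difference of two elements of $M$, or half of one. Hence $\fm(n,m)=0$ when $m^2+2m<n$. Since $\fm(n)=f(n)^{1/2+o(1)}$, one might expect maximality to halve the exponent for sparse sets as well. This turns out to be false.

\begin{theorem}\label{sparse}
\begin{itemize}
\item[(i)] There is a constant $C$ such that $(n/m)^{m/40}\le\fm(n,m)\le(en/m)^m$ whenever $C\sqrt n\le m\le n/4$.
\item[(ii)] For every $\eps>0$ there is a constant $C$ such that $\fm(n,m)\ge(n/m)^{(1-\eps)m}$ whenever $C\sqrt n\le m\le n/C$.
\end{itemize}
\end{theorem}

Thus $\fm(n,m)=\binom nm^{1-o(1)}$ when $m/\sqrt n\to\infty$ and $m/n\to0$. For $m=\mu n$ with $0<\mu<1/4$ fixed, we determine the exponent only up to a constant factor. The closest earlier constructions that we know are those of Haviv and Levy~\cite{HL}, who found symmetric complete sum-free subsets of $\Z_n$ with size within $O(\sqrt n)$ of any prescribed value up to $n/3$.

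Section~\ref{overview} outlines the proofs and Section~\ref{tools} collects the tools. Theorems~\ref{main} and~\ref{precise} are proved in Section~\ref{sec-main}, and Theorem~\ref{sparse} in Section~\ref{sec-sparse}. In Section~\ref{sec-open} we show that the most natural guess for the remaining exponent is wrong.

\section{Background and an overview of the proofs}\label{overview}

Throughout, intervals are sets of integers, $h:=\lfloor n/2\rfloor$, $N:=\lceil n/2\rceil$ and $T:=[h+1,n]$. The set of odd numbers in $[n]$ is $O$. So $|T|=|O|=N$.

\subsection{Structure and container theorems}

As in~\cite{BLST1,BLST2}, we start from a theorem of Deshouillers, Freiman, S\'os and Temkin, and from the combination of Green's container and removal lemmas.

\begin{lemma}[\cite{DFST}]\label{dfst}
If $B\subseteq[n]$ is sum-free and $|B|>2n/5+1$, then $B\subseteq O$ or $\min B\ge|B|$.
\end{lemma}

\begin{lemma}[\cite{G-CE,G-R}]\label{containers}
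Let $\alpha>0$ and let $n$ be large. There is a family of at most $2^{\alpha n}$ subsets of $[n]$, called containers, such that every sum-free subset of $[n]$ lies in a container, and every container has the form $A\cup B$ with $|A|\le\alpha n$ and $B$ sum-free.
\end{lemma}

By Lemma~\ref{dfst}, each container has one of three types:
\[
\text{(a) } |B|\le0.47n;\qquad \text{(b) } B\subseteq[0.47n,n];\qquad \text{(c) } B\subseteq O.
\]

\subsection{Lower bound constructions}

Let $n/3<a\le h$. The residue classes modulo $a$ split $T$ into $N-a$ pairs and some singletons. Take $a$, one element of each pair, and all singletons except $2a$. This gives $2^{N-a}$ sum-free sets of size $a$ to which no element of $T$ can be added. A similar construction works down to $a=n/4$, where it is the one used in~\cite{BLST1}.

Now allow elements slightly below $n/2$ too. The new Schur triples involve only numbers close to $n/2$ or $n$, and each such number is paired with a partner that lies in no new triple. So \emph{every} sum-free configuration near $n/2$ and $n$ can be completed, without changing the total size, by taking the partners of the missing numbers. This is why $f(n)$ appears in Theorem~\ref{main}.

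For Theorem~\ref{sparse} we fix a set of $O(\sqrt n)$ small numbers and fill $T$ with small clusters that can be chosen independently. To obtain almost full entropy we combine Behrend's sphere construction~\cite{Beh} with low-rank matrices supported on triangle-free graphs, first found by Codenotti, Pudl\'ak and Resta~\cite{CPR}. Related geometric constructions of Gowers and Janzer~\cite{GJ} were used by He, Nie and Spiro~\cite{HNS} to produce many maximal independent sets of a given size.

\subsection{Counting maximal sum-free sets by size}

Our upper bound follows the plan of~\cite{BLST2}. From there we take the use of link graphs, the dichotomy between many short paths and a large sumset, and the stabilisation argument near $n/4$. However, the error terms of~\cite{BLST2} are far larger than $\fm(n,m)$ when $m$ is well above $n/4$. We therefore give each set $M$ the weight $\lambda^{|M|}$ and run the argument for $\lambda=1$ and $\lambda=2$. At $\lambda=2$ all sizes between $n/4$ and $n/2$ carry comparable weight. We show that the weight decays exponentially in a parameter that we call the width, and that $|M|$ and $\min M$ differ by at most a constant multiple of one plus the width. Together these give an error term that is small for each individual $m$.

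\section{Notation and preliminaries}\label{tools}

\subsection{Notation}

We assume throughout that $n$ is large. The letter $c$ denotes a positive absolute constant that may change from line to line. Implied constants are absolute unless we say otherwise. We always have $\lambda\in\{1,2\}$ and $\beta:=\sqrt{2\lambda}$. The \emph{weight} of a family of sets is the sum of $\lambda^{|M|}$ over its members $M$.

Graphs may have loops, and a vertex with a loop lies in no independent set. Let $Z_\lambda(G)$ be the weight of the family of maximal independent sets of $G$. Deleting a vertex with a loop does not change $Z_\lambda(G)$.

A sum-free set $M$ is \emph{$B$-maximal} if no element of $B\setminus M$ can be added to it. For disjoint sum-free sets $S$ and $B$, the \emph{link graph} $L_S[B]$ has vertex set $B$. Distinct $x$ and $y$ are adjacent if they form a Schur triple with an element of $S$, and $x$ has a loop if $S\cup\{x\}$ is not sum-free. For $I\subseteq B$, the set $S\cup I$ is sum-free and $B$-maximal exactly when $I$ is a maximal independent set of $L_S[B]$.

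If $S\subseteq[h]$, then distinct $x,y$ are adjacent in $L_S[T]$ when $|x-y|\in S$, and the loops are at $(S+S)\cap T$. This graph is triangle-free, because the three differences in a triangle would form a Schur triple in $S$.

\subsection{The number of sets with small sumset}

\begin{lemma}[Green and Morris~\cite{GM}]\label{gm}
Let $\theta,R>0$ and $s\ge s_0(\theta,R)$. For every $D$, at most $2^{\theta s}\binom{Rs/2}{s}D^{\lfloor R+\theta\rfloor}$ sets $S\subseteq[D]$ satisfy $|S|=s$ and $|S+S|\le Rs$.
\end{lemma}

\begin{cor}\label{sumset}
Let $0<\delta,\eta<1$, let $J$ be an interval of $D\ge1$ integers, and let $s\ge\delta D$. Then
\[
\sum_{S\subseteq J,\ |S|=s}\lambda^s\beta^{-|S+S|}=O_{\delta,\eta}\Big(2^{\eta s}\Big(\frac{1+\lambda}{2\lambda}\Big)^s\Big).
\]
\end{cor}

\begin{proof}
We may assume that $s$ is large. Put $\theta:=\eta/3$. As $2s-1\le|S+S|\le2s/\delta$, each $S$ satisfies $(R-\theta)s-1\le|S+S|\le Rs$ for one of a bounded number of fixed values $R\ge2$. By the binomial theorem,
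\[
\binom{Rs/2}{s}\lambda^s\beta^{-Rs}\le\frac{(1+\lambda)^{Rs/2+1}}{(2\lambda)^{Rs/2}}\le3\Big(\frac{1+\lambda}{2\lambda}\Big)^s.
\]
By Lemma~\ref{gm}, each $R$ contributes at most this quantity times $2^{2\theta s+1}(s/\delta)^{R+1}=O_{\delta,\eta}(2^{\eta s})$.
\end{proof}

\subsection{Maximal independent sets in graphs}

Moon and Moser~\cite{MM} proved that $Z_1(G)\le3^{|G|/3}$. Extending a theorem of Hujter and Tuza~\cite{HT}, Balogh, Liu, Pet\v{r}\'i\v{c}kov\'a and Sharifzadeh~\cite{BLPS} showed that if $G$ is triangle-free and contains $k\ge0$ vertex-disjoint copies of the three-vertex path $P_3$, then
\begin{equation}\label{p3}
Z_1(G)\le2^{|G|/2-k/25}.
\end{equation}
Say that $G$ \emph{has $r$ forks} if it has a simple subgraph of maximum degree at most $4$ in which at least $r$ vertices have degree at least $2$.

\begin{lemma}\label{forks}
Suppose that $G$ has $r\ge0$ forks, and that $G$ is triangle-free if $\lambda=1$. Then $Z_\lambda(G)\le\beta^{|G|}2^{-r/500}$.
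\end{lemma}

\begin{proof}
Among the $r$ vertices we can greedily choose $k\ge r/17$ whose pairwise distances in the subgraph are at least $3$. They are the centres of $k$ disjoint copies of $P_3$. If we erase the loops, every maximal independent set extends to a maximal independent set of the new graph by adding only vertices that had loops. So we may assume that $G$ is simple, and the case $\lambda=1$ follows from~\eqref{p3}.

For $\lambda=2$ we show by induction on $|G|$ that $Z_2(G)\le2^{|G|}(7/8)^k$ whenever $k\in\Z$ and $G$ has at least $k$ disjoint copies of $P_3$. If all degrees are at most $1$, then $k\le0$ and $Z_2(G)=2^{|G|}$. Otherwise take a vertex $v$ of degree $d\ge2$, and let $G_v$ be obtained by deleting $v$ and its neighbours. Each deleted vertex destroys at most one of the paths, so
\[
Z_2(G)\le Z_2(G-v)+2Z_2(G_v)\le2^{|G|}(7/8)^k\big(4/7+2(4/7)^{d+1}\big)\le2^{|G|}(7/8)^k.\qedhere
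\]
\end{proof}

\begin{lemma}\label{twoeven}
If $S\subseteq[n]$ is a sum-free set of even numbers and $|S|\ge2$, then $Z_\lambda(L_S[O])\le2^{-cn}\beta^N$.
\end{lemma}

\begin{proof}
The case $\lambda=1$ is established in the proof of~\cite[Lemma 4.17]{BLST2}. For $\lambda=2$, take distinct $e,e'\in S$. The edges that they generate form a graph of maximum degree at most $4$, in which each $x\notin\{e/2,e'/2,(e+e')/2\}$ has the two neighbours $|x-e|$ and $|x-e'|$. Apply Lemma~\ref{forks} with $r=N-3$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{precise}}\label{sec-main}

Fix absolute constants $0<\alpha\ll\eta\ll\delta\ll1$, each small enough in terms of those to its right. We will use that $\sum_{j\le\gamma D}\binom Dj2^j\le(2e/\gamma)^{\gamma D}$ for $0<\gamma<1$. Put
\[
\Psi(m):=\min\{2^{n/4},2^{n/2-m}\}.
\]
A family whose weight is at most $\xi\beta^N$ for both values of $\lambda$ has $O(\xi\Psi(m))$ members of size $m$.

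Call a set \emph{high} if at most $\alpha n$ of its elements are smaller than $0.47n$. Among the maximal sum-free subsets of $[n]$ of size $m$, let $\fb(n,m)$ count the high ones, and let $\fc(n,m)$ count those with exactly one even element.

\begin{lemma}\label{reduce}
For $m<N$ we have $\fm(n,m)=\fb(n,m)+\fc(n,m)+O(2^{-cn}\Psi(m))$. For $m=N$ the same holds with an extra term $1$.
\end{lemma}

\begin{proof}
Let $B$ be sum-free with $|B|\le0.47n$, and consider the maximal sum-free sets $M$ with $|M\setminus B|\le\alpha n+1$. The possible sets $S=M\setminus B$ have weight at most $2^{\eta n}$. Also $Z_1(L_S[B])\le3^{0.47n/3}\le2^{0.2484n}$ and $Z_2(L_S[B])\le2^{0.47n}$. So these sets $M$ have weight at most $2^{-n/1000}\beta^N$. This deals with each type (a) container. With $B=O\cap[0.47n,n]$, it also deals with the sets counted by both $\fb$ and $\fc$.

All sets in type (b) containers are high. By Lemma~\ref{twoeven}, the maximal sum-free sets in type (c) containers with two or more even elements have weight at most $2^{\alpha n}3^{\alpha n}2^{-cn}\beta^N$, with $c$ independent of $\alpha$. The only maximal sum-free set with no even element is $O$.
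\end{proof}

\subsection{Type (b) containers}

Let $\cT$ be the family of $T$-maximal sum-free subsets of $[n]$ with at most $2\alpha n$ elements smaller than $0.47n$. For $M\in\cT$, write $a:=\min M$ and $S:=M\cap[h]$. If $|S|\ge2$, let $b$ be the second smallest element of $M$ and put $D:=h+1-b$. Otherwise put $D:=0$. The \emph{width} of $M$ is
\[
w:=\max\{D,\,N-2a\}.
\]

\begin{lemma}\label{size}
There is an absolute integer constant $C_0\ge100$ such that $\big||M|-a\big|\le C_0(w+1)$ for all $M\in\cT$.
\end{lemma}

\begin{proof}
If $S=\emptyset$ then $M=T$ and the claim is clear. Otherwise the residue classes modulo $a$ split $T$ into $a$ paths of $L_S[T]$. These paths have $\max\{N-2a,0\}\le w$ interior vertices in total, so those with three or more vertices cover at most $3w$ vertices. There are at most $3D+1$ loops, and every edge outside the paths joins one of the first $D$ vertices of $T$ to one of the last $D$. Hence, apart from paths covering $O(w+1)$ vertices, each path is a loopless component with one or two vertices, and so contains exactly one element of $M$. Finally, $|S|\le D+1$.
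\end{proof}

\begin{lemma}\label{tail}
The members of $\cT$ with given values of $a$ and $D$ have weight $O(2^{-cw}\beta^N)$.
\end{lemma}

\begin{proof}
Put $G:=L_S[T]$. We must bound the sum of $\lambda^{|S|}Z_\lambda(G)$ over the possible $S$. If $D\le w/1600$, then $w=0$ or $w=N-2a$, and in either case $G$ has $w$ forks. By Lemma~\ref{forks} the sum is then at most $2\cdot3^D2^{-w/500}\beta^N\le2^{1-w/1000}\beta^N$. It therefore suffices to prove the bound $O(2^{-cD}\beta^N)$ for $D\ge1$.

Write $S=\{a\}\cup S_0\cup S_1$, where $S_0,S_1\subseteq[b,h]$, the elements of $S_0$ are smaller than $0.47n$, and those of $S_1$ are not. If $S_0\ne\emptyset$ then $D>0.03n$. So $|S_0|\le70\alpha D$ in all cases, and the possible sets $S_0$ have weight at most $2^{\eta D}$. Let $s:=|S_1|$.

\medskip\noindent\textbf{Case 1:} $s\le\delta D$.

The possible sets $S_1$ have weight at most $2^{D/2000}$. Each of the first $N-b\ge D-1$ vertices $x$ of $T$ is adjacent to $x+a$ and $x+b$, so $G$ has $D-1$ forks. This case contributes $O(2^{\eta D+D/2000-D/500}\beta^N)$.

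\medskip\noindent\textbf{Case 2:} $s>\delta D$.

All vertices of $S_1+S_1\subseteq[0.94n,n]$ have loops. Let $G'$ be obtained by deleting them. Then
\begin{equation}\label{z2}
Z_2(G)=Z_2(G')\le2^{N-|S_1+S_1|}.
\end{equation}
For $\lambda=1$ we need the additional saving
\begin{equation}\label{z1}
Z_1(G)=Z_1(G')\le2^{(N-|S_1+S_1|)/2-s/500}.
\end{equation}
Note that $s\le0.03n+1$. If $a\le0.1n$, the edges generated by $a$ inside $(n/2,0.94n)$ give $G'$ at least $s$ forks. If $0.1n<a\le0.4n$, then $a+S_1$ consists of $s$ vertices of $G'$ with loops, which we may delete. If $a>0.4n$, no vertex of $[0.6n,0.9n]$ is adjacent to another vertex, so deleting these vertices does not change $Z_1$. In each case Lemma~\ref{forks} gives~\eqref{z1}.

By~\eqref{z2}, \eqref{z1} and Corollary~\ref{sumset}, for both values of $\lambda$ this case contributes
\[
O\Big(2^{\eta D}\beta^N\sum_{s>\delta D}2^{\eta s-s/500}\Big)=O(2^{-\delta D/2000}\beta^N).\qedhere
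\]
\end{proof}

By Lemma~\ref{size}, only $O((w+1)^2)$ pairs $(a,D)$ occur among the sets of a given size and width $w$. Summing Lemma~\ref{tail} over these pairs and over $w$ gives the following.

\begin{cor}\label{local}
For all $m$ and all $K\ge0$, the family $\cT$ has $O(2^{-cK}\Psi(m))$ members of size $m$ and width at least $K$.
\end{cor}

This allows us to pass to a simpler counting problem. For an integer $1\le K\le n/100$, put
\[
V:=[h-K+1,n],\qquad V_0:=[h-K+1,h+K]\cup[n-2K+1,n].
\]
Every Schur triple in $V$ lies in $V_0$. For $a\in[h-K]$, let $\cP_K(a)$ be the family of $V$-maximal sum-free sets $M\subseteq[n]$ with $M\setminus V=\{a\}$. Let $p_K(a,m)$ be the number of its members of size $m$.

\begin{lemma}\label{truncate}
If $C_0K<m\le h-(C_0+1)K$, then
\[
\fb(n,m)=\sum_{|a-m|\le C_0K}p_K(a,m)+O(2^{-cK}\Psi(m)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{size}, the sum counts every high maximal sum-free set of size $m$ and width less than $K$. Conversely, a set $M$ counted by the sum is high. If it is not maximal, then some $x\le h-K$ can be added. The set $M\cup\{x\}$ lies in $\cT$, has size $m+1$ and width at least $K$, and arises from at most two sets $M$. Corollary~\ref{local} bounds both errors.
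\end{proof}

Let $g_K$ be the number of sum-free subsets of $V$, and let $g_K(x)$ be the number of these that contain $x$. The next identity is the source of the main term.

\begin{lemma}\label{identity}
If $n/4+20K\le a\le n/2-20K$, then $\cP_K(a)$ consists of $2^{-a}g_K(3a)$ sets of size $a+1$ and $2^{-a}(g_K-2g_K(3a))$ sets of size $a$.
\end{lemma}

\begin{proof}
Since $a\le|V|\le2a$, the $a$ residue classes modulo $a$ split $V$ into $|V|-a$ pairs and some singletons. Put $U:=V_0\cup\{3a\}$ if $3a\le n$, and $U:=V_0$ otherwise. By the bounds on $a$, we have $2a\in V\setminus U$, and each element of $U$ lies in a pair whose other element is outside $U$.

Let $I\subseteq V$ and $J:=I\cap U$. Then $\{a\}\cup I$ is sum-free exactly when $J$ is sum-free, $I$ contains none of the pairs, and $2a\notin I$. Every class contains an element outside $U$. So a sum-free set $\{a\}\cup I$ is $V$-maximal exactly when
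\begin{itemize}
\item $I$ meets every class other than that of $2a$; and
\item if $3a\le n$, then $3a\in J$ or $J\cup\{3a\}$ is not sum-free.
\end{itemize}
Its size is then $a+1$ if $3a\in J$, and $a$ otherwise.

Each admissible $J$ arises from $2^{|V|-a-|U|}$ such sets $I$, and is the intersection with $U$ of $2^{|V|-|U|}$ sum-free subsets of $V$. The ratio is $2^{-a}$, which proves the lemma when $3a>n$. When $3a\le n$, note that $g_K(3a)$ sum-free subsets of $V$ contain $3a$, equally many omit $3a$ but can be extended by it, and the remaining $g_K-2g_K(3a)$ cannot be extended by it.
\end{proof}

\begin{lemma}\label{gk}
For every $x$ we have $0\le g(n,x)-g_K(x)\le g(n)-g_K=O(2^{N-cK})$.
\end{lemma}

\begin{proof}
Only the last bound needs proof. Let $S\subseteq(n/3,h]$ have minimum $h+1-D$, where $D>K$. The set $T$ contains $S+S$, as well as $D-1$ disjoint pairs with difference $\min S$. So $S$ has at most $2^N\min\{(3/4)^{D-1},2^{-|S+S|}\}$ sum-free extensions by a subset of $T$. Use the first bound when $|S|\le\delta D$, and the second with Corollary~\ref{sumset} for $\lambda=2$ otherwise. The total for each $D$ is $O(2^{N-cD})$.
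\end{proof}

Near $n/4$ we use the following version of the stabilisation argument of~\cite{BLST2}.

\begin{lemma}\label{stable}
Let $m=\lfloor n/4\rfloor+k$ and $a=m+j$, where $|k|\le K$ and $|j|\le C_0K$. For $n\ge200C_0K$, the number $2^{-n/4}p_K(a,m)$ depends only on $K$, $k$, $j$ and $n\bmod4$.
\end{lemma}

\begin{proof}
Put $L:=10C_0K$, so that $a>3L$. Let $U$ be the set of elements of $V$ of the form $ia+x$ with $i\in\{2,3,4\}$ and $|x|\le L$. Then $V_0\subseteq U$. The set $V\setminus U$ consists of the $a-2L-1$ pairs $\{2a+x,3a+x\}$ with $L<x<a-L$. The only Schur triple of $V\cup\{a\}$ that meets such a pair is the one that the pair forms with $a$.

Hence $p_K(a,m)$ is $2^{a-2L-1}$ times the number of $J\subseteq U$ of size $2L-j$ for which $J\cup\{a\}$ is sum-free and $U$-maximal. The listed data determine $h-2a$ and $n-4a$, and so determine which labels $(i,x)$ occur in $U$. Give $a$ the label $(1,0)$. As $a>3L$, three elements of $U\cup\{a\}$ form a Schur triple exactly when their labels do so in $\Z^2$. The lemma follows.
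\end{proof}

\subsection{Type (c) containers}

For even $e\in[n]$, let $t=t(e):=N-e/2$ be the number of odd integers in $(e,n]$, and put
\[
q(e,m):=2^{\lfloor e/4\rfloor-t}\binom{t}{m-1-\lfloor e/4\rfloor}.
\]

\begin{lemma}\label{odd}
We have $\fc(n,m)=O(2^{-c|m-n/4|}\Psi(m))$. Moreover, for $1\le K\le n/100$,
\[
-O(2^{n/4-cn})\le\fc(n,m)-\sum_{e:\ t(e)\le K}q(e,m)\le O(2^{n/4-cK}).
\]
\end{lemma}

\begin{proof}
Every set counted by $\fc$ has the form $I\cup\{e\}$, where $I$ is a maximal independent set of $G_e:=L_{\{e\}}[O]$. The neighbours of $x$ are $|x-e|$ and, if $x\le n-e$, also $x+e$. At most one of these is smaller than $x$, so $G_e$ is a forest apart from a possible loop at $e/2$. It has $\max\{t-1,0\}$ forks, and so $Z_\lambda(G_e)=O(2^{-t/500}\beta^N)$.

If $e>2n/3$, then $G_e$ consists of $t$ copies of $P_3$, a further $\lfloor e/4\rfloor-t$ isolated edges, and possibly one vertex with a loop. In this case exactly $q(e,m)$ of the sets $I\cup\{e\}$ have size $m$. In particular $|I|=n/4+O(t+1)$, which also holds trivially when $e\le2n/3$. Summing over $t$ gives both upper bounds.

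If $I\cup\{e\}$ is not maximal, then some even $e'$ can be added, and $I$ is a maximal independent set of $L_{\{e,e'\}}[O]$. By Lemma~\ref{twoeven} this happens for $O(n^22^{n/4-cn})$ pairs $(e,I)$. This gives the lower bound.
\end{proof}

\subsection{Completing the proofs}

Lemmas~\ref{reduce} and~\ref{odd}, together with Corollary~\ref{local} for $K=0$, show that
\begin{equation}\label{upper}
\fm(n,m)=O(\Psi(m))\qquad\text{for all } m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{precise}]
(i) The numerator is at least $2^N$. Indeed, if $3m>n$ it is at least $g(n)\ge2^N$. If $3m\le n$, then $g(n)\ge2g(n,3m)$, and $2g(n,3m-3)\ge2^N$ because $3m-3\in T$. So for bounded $\Delta$ the claim follows from~\eqref{upper}.

Otherwise take $K:=\lfloor\Delta/(C_0+20)\rfloor\ge1$. Lemma~\ref{identity} applies to every $a$ in the sum in Lemma~\ref{truncate}, and only $a=m$ and $a=m-1$ contribute. Thus
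\[
\fb(n,m)=2^{-m}\big(g_K-2g_K(3m)+2g_K(3m-3)\big)+O(2^{N-m-cK}).
\]
Lemmas~\ref{reduce}, \ref{gk} and~\ref{odd} now give (i).

(ii) Let $m=N-k$ and $K=k+1$. By Lemma~\ref{dfst}, every sum-free subset of $[n]$ with at least $m$ elements lies in $O$ or in $V$. Also $|V\cap O|<m$. So, apart from $O$ when $k=0$, we are counting the sets of size $m$ that are maximal among the sum-free subsets of $V$. These are the sets $J\cup(V\setminus V_0)$, where $J$ is a maximal sum-free subset of $V_0$ of size $3K-k$. Up to relabelling, the Schur triples in $V_0$ depend only on $K$ and the parity of $n$. The count is positive because $[m,2m-1]$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii) Every $M\in\cT$ has $a\ge(N-w)/2$, so $|M|\ge n/4-O(w+1)$ by Lemma~\ref{size}. Hence the members of size $m\le n/4$ have width at least $c(n/4-m)-1$. Apply Corollary~\ref{local} and Lemmas~\ref{reduce} and~\ref{odd}.

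(ii) Fix $i$ and $k$. For $n\equiv i\pmod4$, put $m:=\lfloor n/4\rfloor+k$ and $\gamma(n):=2^{-n/4}\fm(n,m)$. The number $2^{-n/4}q(e,m)$ depends only on $i$, $k$ and $t$. So by Lemmas~\ref{reduce}, \ref{truncate}, \ref{stable} and~\ref{odd}, for every $K\ge\max\{|k|,1\}$ there is a number $\gamma_K$, independent of $n$, such that
\[
\gamma(n)=\gamma_K+O(2^{-cK})\qquad\text{whenever } n\ge200C_0K.
\]
Hence $\gamma(n)$ tends to a limit $C_{i,k}$, and $C_{i,k}=\gamma_K+O(2^{-cK})$. Take $K=\lfloor n/(200C_0)\rfloor$. If $|k|\le K$, we obtain the stated error term. If $|k|>K$, it holds because $\gamma(n)$ and $C_{i,k}$ are both $O(2^{-c|k|})$, by (iii) and~\eqref{upper}.

The lower entry of the binomial coefficient in $q(e,m)$ is $t/2+k+O(1)$. So $2^{-n/4}q(e,m)$ is a positive constant for some fixed large $t$, and the lower bound in Lemma~\ref{odd} gives $C_{i,k}>0$.

(i) The upper bound is~\eqref{upper}. The lower bound follows from Theorem~\ref{precise}(i) when $\Delta$ exceeds a suitable constant, and from (ii) and Theorem~\ref{precise}(ii) for the remaining $m$.

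Green~\cite{G-CE} proved that all but $o(2^{n/2})$ sum-free subsets of $[n]$ lie in $O$ or in $(n/3,n]$. Thus $g(n)=f(n)-2^N+o(2^N)$. It remains to show that $g(n,3m-3)-g(n,3m)=o(2^N)$ when $|m-n/3|\to\infty$. If $3m-3>n$, both terms vanish. If $3m<n$, take $K=\lfloor(n-3m)/100\rfloor$. Then $3m-3$ and $3m$ lie in $V\setminus V_0$, so $g_K(3m-3)=g_K(3m)=g_K/2$, and Lemma~\ref{gk} applies.
\end{proof}

\section{Proof of Theorem~\ref{sparse}}\label{sec-sparse}

The upper bound holds because $\binom nm\le(en/m)^m$. For the lower bounds we build many sum-free sets that are nearly maximal, and then complete them all in the same way.

\subsection{Completing nearly maximal sets}

A \emph{scheme} consists of a set $F$ and non-empty families of sets $\cA_1,\dots,\cA_r$ such that $F,\bigcup\cA_1,\dots,\bigcup\cA_r$ are pairwise disjoint. A \emph{selection} is a set $F\cup A_1\cup\dots\cup A_r$ with $A_j\in\cA_j$. To \emph{freeze} a family is to discard all but one of its members.

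\begin{lemma}\label{freeze}
Let $W\subseteq[n]$. Suppose that every selection of a scheme is an $([n]\setminus W)$-maximal sum-free subset of $[n]$. Then we can choose $W'\subseteq W$ and freeze at most $2(|W|-|W'|)$ families so that, for each remaining selection $M$, we have $M\cap W'=\emptyset$ and $M\cup W'$ is a maximal sum-free subset of $[n]$.
\end{lemma}

\begin{proof}
Start with $W'=\emptyset$ and consider the elements $x\in W$ in turn. Suppose that for some remaining selection $M$, either $x\in M$ or $M\cup W'\cup\{x\}$ is not sum-free. This is witnessed by at most two elements of $M$. Freeze the families that supply them, keeping the members used in $M$. If there is no such $M$, add $x$ to $W'$. At every stage $M\cup W'$ is sum-free for all remaining $M$, and each element already considered either belongs to this set or cannot be added to it.
\end{proof}

For a set $S$ of positive integers, let $G_S$ be the graph on $\Z$ in which $x$ and $y$ are adjacent when $|x-y|\in S$. A set \emph{dominates} its own elements and their neighbours.

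\begin{lemma}\label{embed}
Let $p,Q,k,\ell$ and $m\le n$ be positive integers with $k\le H:=10pQ$. Let $S\subseteq[Q]$ be sum-free and contain no multiple of $p$. Let $J:=[h+2H,n-2H]$, and let $W_0$ be a set of size at most $H$. Consider a scheme with
\begin{equation}\label{r}
r=\lfloor(m-|F|-21H)/k\rfloor\ge42H
\end{equation}
families, each consisting of at least $\ell$ sets of size $k$ and one set of size $k+1$. Suppose that for every selection $I$:
\begin{itemize}
\item[(1)] $I\subseteq[h+H,n]$, and $I$ is independent in $G_S$;
\item[(2)] $I$ dominates $J\setminus W_0$;
\item[(3)] the elements of $I$ in some one residue class modulo $p$ meet every interval of $3Q$ integers in $J$.
\end{itemize}
Then $\fm(n,m)\ge\ell^{\,r-42H}$.
\end{lemma}

\begin{proof}
For $0\le j<p$, let $B_j$ be the set of integers congruent to $j$ modulo $p$ in $J_j:=(h+4jQ,h+(4j+3)Q]$. Let $B:=\bigcup_jB_j$. Each $B_j$ is independent in $G_S$ and lies at distance more than $Q$ from the others and from $I$. So $S\cup B\cup I$ is sum-free.

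Let $2H\le x\le N-3H$. Choose $j$ so that $x+j$ lies in the residue class from (3). The interval $x+J_j\subseteq J$ contains some $y\in I$ from that class, and $y-x\in B_j$. So $x$ cannot be added to $S\cup B\cup I$. By (2), no new element of $J\setminus W_0$ can be added either. The set $W$ of all other elements of $[n]$ has size at most $10H$.

Add $S\cup B$, which has size at most $H$, to $F$ and apply Lemma~\ref{freeze}. If we choose sets of size $k$ in all unfrozen families, the resulting maximal sets have a common size between $|F|+kr$ and $|F|+kr+21H$, where $F$ is the original fixed set. By~\eqref{r}, this size lies in $[m-22H,m]$. We reach size exactly $m$ by using the set of size $k+1$ in at most $22H$ unfrozen families. At least $r-42H$ families remain free.
\end{proof}

\subsection{The order of the exponent}

Theorem~\ref{sparse}(i) follows from the next two lemmas.

\begin{lemma}\label{triples}
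If $C$ is a large constant and $C\sqrt n\le m\le n/7$, then $\fm(n,m)\ge(n/m)^{m/40}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{embed} with $p=2$, $Q=\lceil\sqrt n\rceil$, $k=9$, $|F|=3$ and $W_0=\emptyset$. With $r$ as in~\eqref{r}, we have $r-42H\ge m/10$. Put $\Lambda:=(N-2H)/r$, so that $30\le4.4n/m\le\Lambda\le Q$. Let $q\ge5$ be the odd integer with $4q+10\le\Lambda<4q+18$, and let $S:=\{3,5,\dots,q\}$.

The triple $\{x-1,x,x+1\}$ is independent in $G_S$ and dominates exactly $[x-q-1,x+q+1]$. Two triples whose centres differ by $q+3+e$, with $e\ge0$, have no edge between them. If $e\le q$ they dominate everything between them. If $e=q+1$ they miss only the midpoint.

Let $c_j:=h+H+1+\lfloor j\Lambda\rfloor$ for $0\le j\le r$, and let $F$ be the triple centred at $c_r$. We have $c_j-c_{j-1}=3(q+3)+\sigma$ with $q+1\le\sigma\le q+9$. For each $e_1\in[4,q+1]$ we can therefore choose $e_2,e_3\in[0,q]$ with $e_1+e_2+e_3=\sigma$. Put into $\cA_j$ the union of the triples centred at
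\[
c_{j-1},\qquad c_{j-1}+q+3+e_1,\qquad c_{j-1}+2(q+3)+e_1+e_2,
\]
together with the midpoint of the first two centres if $e_1=q+1$.

Conditions (1) and (2) hold, and (3) holds because each triple contains an even number. We may take $\ell=q-3\ge\max\{2,n/m-8\}\ge(n/m)^{1/4}$.
\end{proof}

\begin{lemma}\label{short}
If $n/7\le m\le n/4$, then $\fm(n,m)=\Omega(2^m)$.
\end{lemma}

\begin{proof}
Let $a:=m-2$ and let $K$ be a large constant. Let $M$ consist of $a$, the intervals $[2a+1,2a+K]$ and $[4a+2-K,4a+1]$, and one element of $\{2a+j,3a+j\}$ for each $K<j\le a+1-K$, chosen uniformly and independently. Then $M$ is sum-free, $|M|=m$, and $M$ is $[2a,4a+1]$-maximal. Each element of $P:=[2a+1,4a+1]\setminus[3a+2-K,3a+K]$ lies in $M$ with probability at least $1/2$.

It remains to consider $x=2a-d\ne a$ and $x=4a+2+d\le n$, with $d\ge0$. If $d<K$, then $x$ is a difference or a sum of elements of the two fixed intervals. Let $d\ge K$. Since $n\le7a+14$, the number $x$ has at least $d/4$ ordered representations as a difference or a sum, respectively, of elements of $[2a+1,4a+1]$. All of them use only elements of $P$ if $d\le a/2$, and all but $4K$ do so otherwise. We can greedily choose $\Omega(d)$ of these whose terms all lie in different residue classes modulo $a$. They occur in $M$ independently, each with probability at least $1/4$.

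So $x$ can be added with probability at most $2^{-cd}$, where $c$ does not depend on $K$. For large $K$, at least half of the $2^{a+1-2K}$ sets $M$ are therefore maximal.
\end{proof}

\subsection{The sharp exponent for sparse sets}

Let $\Gamma$ be a graph on $[v]$ in which each edge $ij$ carries a set $\Xi_{ij}\subseteq\Z$ with $\Xi_{ij}=-\Xi_{ij}$. A \emph{pattern} is a tuple $(P_1,\dots,P_v)$ of finite sets such that, for every $i$,
\[
P_i=\{y\in\Z:\ y-x\in\Xi_{ij}\text{ for all } j\in N_\Gamma(i)\text{ and } x\in P_j\}.
\]
Its \emph{size} is $\sum_i|P_i|$.

\begin{lemma}\label{patterns}
For every $\eps>0$ there are a triangle-free graph $\Gamma$ and a positive integer $k$ with the following property. For all large $R$, the sets $\Xi_{ij}$ can be chosen so that there are at least $R^{(1-\eps)k}$ patterns of size $k$, and a pattern of size $k+1$, consisting of subsets of $[-R,R]$.
\end{lemma}

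\begin{proof}
We first need a triangle-free graph on $u$ vertices, with $u$ large, and a rational $u\times u$ matrix of rank $o(u)$ that is non-zero on the diagonal and zero at all other non-adjacent pairs. These exist by~\cite{CPR}. For completeness, here is a standard polynomial construction (compare~\cite{Hav}). Take the vectors of even weight in $\{0,1\}^{3t}$, and join two if their Hamming distance $d_H$ exceeds $2t$. There is no triangle, as the distances among three vectors sum to at most $6t$. The matrix with entries $\prod_{j=1}^t(d_H(x,y)-2j)$ has the required zeros, and its rank is at most $\sum_{j\le t}\binom{3t}j=o(2^{3t})$.

Let $\mathcal K$ be the kernel. Delete the vertices at which all vectors of $\mathcal K$ vanish. Now some vector of $\mathcal K$ has no zero coordinate, and after rescaling the coordinates we may assume that it is the all-ones vector. We obtain a triangle-free graph $\Gamma_0$, say on $[u]$ with $u$ still large, such that $\dim\mathcal K\ge(1-\eps/2)u$. The rows of the matrix give coefficients $\mu_{ij}$ with
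\begin{equation}\label{affine}
\sum_{j\in N_{\Gamma_0}(i)}\mu_{ij}=1\qquad\text{and}\qquad x_i=\sum_{j\in N_{\Gamma_0}(i)}\mu_{ij}x_j\quad\text{for all } x\in\mathcal K.
\end{equation}

In the rest of the proof, implied constants may depend on $\eps$. Put $d:=u^2$ and $L:=\lfloor R^{1/d}/(10d)\rfloor$. Consider the tuples $(X_1,\dots,X_u)$ of points of $[-L,L]^d$ such that, in each of the $d$ coordinates, the $u$ entries form a vector of $\mathcal K$. There are $\Omega(L^{d\dim\mathcal K})$ of them. The list of squared distances $\|X_i-X_j\|^2$ takes $O(L^d)$ values. So $\Omega(R^{\dim\mathcal K-1})$ of the tuples share the same list $(\rho_{ij})$.

The linear map $\phi(y_1,\dots,y_d):=\sum_sy_s(10dL)^{s-1}$ is injective on $[-3dL,3dL]^d$ and maps this box into $[-R,R]$. Put
\[
\Xi_{ij}:=\{\phi(Y):Y\in\Z^d,\ \|Y\|^2=\rho_{ij}\}.
\]
We claim that each of our tuples gives a pattern with $P_i=\{\phi(X_i)\}$. Clearly $\phi(X_i)-\phi(X_j)\in\Xi_{ij}$. Conversely, suppose that $y-\phi(X_j)\in\Xi_{ij}$ for all neighbours $j$ of $i$. By injectivity, $y=\phi(Y)$ for a single point $Y$ with $\|Y-X_j\|^2=\rho_{ij}$ for all these $j$. The function $X\mapsto\|Y-X\|^2-\|X_i-X\|^2$ is affine and vanishes at these $X_j$. By~\eqref{affine} it vanishes at $X_i$, so $Y=X_i$. This proves the claim.

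Finally, form $\Gamma$ by adding to $\Gamma_0$ an isolated edge that carries the set $\{\pm1,\pm2\}$. On this edge, $(\{0,1\},\{-1,2\})$ and $(\{0\},\{\pm1,\pm2\})$ are patterns of sizes $4$ and $5$. The lemma follows with $k=u+4$, since $\dim\mathcal K-1>(1-\eps)k$ for large $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}(ii)]
We may assume that $\eps<1$. Take $\Gamma$, with vertex set $[v]$, and $k$ from Lemma~\ref{patterns}. Let $C$ be large in terms of $\eps$.

\medskip\noindent\textbf{Step 1: the residues.}
Put $\tau:=10\cdot4^v$ and $p:=5\tau$. Define subsets of $\Z_p$ by
\[
U:=\{4^i:i\in[v]\},\qquad \Sigma:=\{\pm(4^i-4^j):ij\in E(\Gamma)\}\cup\{\pm\tau\},\qquad \Phi:=U\cup(U+\Sigma).
\]
By uniqueness of expansions in base $4$, the residue $4^i-4^j$ determines the ordered pair $(i,j)$ when $i\ne j$. For the same reason, three such residues sum to zero only if the three pairs form a directed triangle. No zero sum of three elements of $\Sigma$ involves $\pm\tau$. Hence $\Sigma$ is sum-free in $\Z_p$.

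Also, if $z\notin U$ then $z+\tau$ or $z-\tau$ lies outside $\Phi$. Indeed, $\Phi$ consists of $U+\tau$, $U-\tau$ and some residues within $\tau/5$ of $0$. So $z+\tau$ and $z-\tau$ can both lie in $\Phi$ only if $z+\tau\in U+\tau$.

\medskip\noindent\textbf{Step 2: the parameters.}
Let $Q$ be the least multiple of $p$ with $Q\ge\sqrt n$, and let $H:=10pQ$. Identifying $\Z_p$ with $[0,p-1]$, put
\[
F:=\{x\in[h+H,n]:x\bmod Q\in[0,p-1]\setminus\Phi\},\qquad W_0:=\{x\in T:x\bmod Q\notin[2p,Q-p]\}.
\]
Both sets have size at most $H=O_\eps(\sqrt n)$. With $r$ as in~\eqref{r}, we have $r-42H\ge(1-\eps)m/k$.

Choose integers $c_1<\dots<c_r$, as evenly spaced as possible, with $c_1=\lfloor(h+3H/2)/p\rfloor$ and $c_r=\lfloor(n-H)/p\rfloor$. Put $R:=\lfloor(c_r-c_1)/(15(r-1))\rfloor=\Theta_\eps(n/m)$. As $C$ is large, $R$ is large, $R\ge(n/m)^{1-\eps}$ and $40pvR\le Q$. Consecutive numbers $c_j$ differ by between $13R$ and $18R$.

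Take the sets $\Xi_{ij}$ for this $R$, put $o_i:=4^i+20pRi$, and define
\[
S:=\{o_i-o_j+py:\ ij\in E(\Gamma),\ i>j,\ |y|\le10R,\ y\notin\Xi_{ij}\}\cup\{x\in[p,Q-p]:x\equiv\pm\tau\ (\mathrm{mod}\ p)\}.
\]
Then $S\subseteq[p,Q-p]$, and the residues of its elements lie in $\Sigma$. So $S$ is sum-free and contains no multiple of $p$.

\medskip\noindent\textbf{Step 3: the scheme.}
Write $\langle i,y\rangle:=o_i+py$. These are exactly the integers with residue in $U$. The integers $\langle i,y\rangle$ and $\langle j,y'\rangle$ are adjacent in $G_S$ if and only if $ij\in E(\Gamma)$, $|y-y'|\le10R$ and $y-y'\notin\Xi_{ij}$. For each of the patterns $(P_i)$ given by Lemma~\ref{patterns}, put the set $\{\langle i,c_j+x\rangle:i\in[v],\ x\in P_i\}$ into $\cA_j$.

By the definition of a pattern, this set is independent and dominates every $\langle i,y\rangle$ with $|y-c_j|\le9R$. There are no edges between members of different families, as the $c_j$ are more than $12R$ apart. The set $F$ is independent, because no two of its elements have difference in $[p,Q-p]$. It is disjoint from the members of the families and has no edges to them, because its residues avoid $\Phi$. Each member of $\cA_j$ lies within distance $Q$ of $pc_j$. This proves condition (1) of Lemma~\ref{embed}.

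Every $\langle i,y\rangle\in J$ has $c_1\le y\le c_r$, and so is dominated. If $z\in J\setminus W_0$ has residue outside $U$, choose $y_0\in[0,p-1]\setminus\Phi$ with $y_0\equiv z\pm\tau\pmod p$. Then $y:=Q\lfloor z/Q\rfloor+y_0\in F$ and $z-y\in S$. This proves (2), and $F$ alone ensures (3).

Lemma~\ref{embed} now gives $\fm(n,m)\ge R^{(1-\eps)^2m}\ge(n/m)^{(1-\eps)^3m}$. This suffices, as $\eps$ was arbitrary.
\end{proof}

\section{Sizes just below $n/4$}\label{sec-open}

Theorem~\ref{main}(i) and Lemma~\ref{short} suggest that $\fm(n,m)$ might have order $2^{\min\{m,n/2-m\}}$ when $m/n$ is close to $1/4$. The next result rules this out.

\begin{prop}\label{asym}
If $\mu<1/4$ is fixed and close enough to $1/4$, then there is $\gamma>0$ such that $\fm(n,m)\ge2^{m+\gamma n}$ for $m=\lfloor\mu n\rfloor$ and all large $n$.
\end{prop}

\begin{proof}
Consider the words obtained by concatenating pieces $\mathsf Y$, $\mathsf{YB}$, $\mathsf{YX}^s$ and $\mathsf{YZ}^s$, where $2\le s\le4$. The \emph{size} of a word is its length plus its number of letters $\mathsf B$. The sum of $2^{-\text{size}}$ over the pieces is $17/16$. So the same sum over the words with $i$ pieces grows exponentially in $i$, while their lengths and sizes take only $O(i^2)$ pairs of values. Hence there are constants $L$ and $k<3L/2$ such that at least $2^{k+1}$ words of length $L$ and size $k$ begin with $\mathsf{YYYXXYZZ}$. Changing the second letter of one of them to $\mathsf B$ gives a word of size $k+1$. Call all these words \emph{allowed}.

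Let $S:=\{a,2a-1,2a+1\}$, where $t:=N-2a$ is of order $n$ and at most $a/3$. For $j\in[a]$, \emph{column $j$} consists of $x_j:=h+j$, $y_j:=h+a+j$ and, if $j\le t$, $z_j:=h+2a+j$. The edges of $L_S[T]$ are $x_jy_j$, $y_jz_j$, $x_jz_{j\pm1}$ and $x_1y_a$. Its loops lie in columns $a-t+O(1)$. Let the letters $\mathsf X$, $\mathsf Y$, $\mathsf Z$ and $\mathsf B$ in column $j$ stand for $\{x_j\}$, $\{y_j\}$, $\{z_j\}$ and $\{x_j,z_j\}$.

We define a scheme whose fixed set contains $S$. Let $Q:=\lceil\sqrt n\rceil$. Write $\mathsf X$ in the first $2Q$ columns, then $r:=\lfloor(t-2Q)/L\rfloor$ freely chosen allowed words, and then $\mathsf Y$ up to column $t+1$. Leave column $a$ and the columns with loops empty. In each other column $j$, write $\mathsf X$ if $j\equiv0\pmod Q$, write $\mathsf Y$ if $j\equiv1\pmod Q$, and otherwise choose freely between $\mathsf X$ and $\mathsf Y$.

By the form of the pieces, every selection is sum-free and cannot be extended in a non-empty column. It contains $[h+1,h+2Q]$, and it meets $x+[h+1,h+2Q]$ for all $x\in[h]$ outside a fixed set of size $O(\sqrt n)$. So Lemma~\ref{freeze} applies with $|W|=O(\sqrt n)$. With words of size $k$ in all unfrozen positions, the resulting maximal sets have size
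\[
kr+a-t+O(\sqrt n)=n/4-(3/2-k/L)t+O(\sqrt n).
\]
As $\mu$ is close to $1/4$, we can choose $a$ as above so that this is $m-n^{2/3}+O(\sqrt n)$. Using the word of size $k+1$ in $O(n^{2/3})$ positions, we reach size exactly $m$. The number of sets obtained is at least $2^{(k+1)r+a-t-o(n)}=2^{m+t/L-o(n)}$.
\end{proof}

We leave open the exact exponent in this range.

\begin{ques}
For $0<\mu<1/4$, does $n^{-1}\log_2\fm(n,\lfloor\mu n\rfloor)$ converge, and if so, to what?
\end{ques}

By Theorem~\ref{sparse}, any limit point is $(1+o(1))\mu\log_2(1/\mu)$ as $\mu\to0$. By Theorem~\ref{main}(iii) and Lemma~\ref{short}, it is $1/4-\Theta(1/4-\mu)$ as $\mu\to1/4$.

\end{document}
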